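\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Curvature of four-dimensional gradient steady solitons]
{Bounded and unbounded curvature on four-dimensional gradient steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete, non-Ricci-flat, $4$-dimensional gradient steady Ricci soliton with $R+|\nabla f|^2=1$ satisfies $|Rm|\le CR$ whenever $\limsup_{p\to\infty}R(p)<1$. This follows from a local estimate that requires no curvature sign and no noncollapsing. The threshold $1$ is optimal: we construct complete gradient steady K\"ahler-Ricci solitons of real dimension four with $0<R\le 1$ whose curvature grows as fast as one likes.
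\end{abstract}

\maketitle

\section{The results}

A {\it gradient steady Ricci soliton} $(M^n,g,f)$ consists of a connected Riemannian manifold and a smooth {\it potential function} $f$ related by
\begin{equation}\label{sol}
R_{ij}+\nabla_i\nabla_jf=0.
\end{equation}
Complete solutions of \eqref{sol} generate eternal Ricci flows and serve as models for Type II singularities. If such a soliton is not Ricci-flat, then its scalar curvature $R$ is positive, and after scaling
\begin{equation}\label{norm}
R+|\nabla f|^2=1.
\end{equation}
We call a gradient steady soliton {\it normalized} if it is complete, is not Ricci-flat, and satisfies \eqref{norm}. Thus $0<R\le1$ on every normalized soliton.

In dimensions two and three, complete steady solitons have nonnegative sectional curvature \cite{Chen}, so $R$ controls the whole curvature tensor. Dimension four has many more examples. Besides the Bryant soliton and Lai's solitons \cite{Lai}, there are the K\"ahler examples of Cao \cite{Cao96}, Biquard-Macbeth \cite{BM}, Conlon-Deruelle \cite{CD} and Apostolov-Cifarelli \cite{AC}, many of which have curvature of mixed sign. Munteanu and Wang \cite{MW} discovered that $|Rm|\le CR$ holds on $4$-dimensional {\it shrinking} solitons with bounded scalar curvature. This leads to the question whether every normalized $4$-dimensional steady soliton satisfies the same estimate, or at least has bounded curvature; see the introduction of \cite{CMZ}.

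Cao and Cui \cite{CC} proved that the curvature is bounded in two cases:
\begin{itemize}
\item[(a)] $Ric>0$ and $R$ attains its maximum;
\item[(b)] $R\to0$ at infinity.
\end{itemize}
Under additional lower bounds on $R$, they obtained $|Rm|\le CR$ in case (a), and $|Rm|^2\le CR^a$ for $0<a<1$ in case (b). The estimate $|Rm|\le CR$ was later established without these lower bounds by Chan \cite{Chan} in case (b) and by Cao \cite{Cao} in case (a). Chan, Ma and Zhang \cite{CMZ} proved it under the assumption that $|Rm|$ is bounded on all of $M$, which holds for singularity models by Chow-Freedman-Shin-Zhang \cite{CFSZ}. The maximum principle arguments of \cite{CC,Chan,Cao,CMZ} need either an a priori bound on $Ric$ or smallness of $R$ at infinity.

We show that curvature can become large only near points where $R$ is close to $1$, and that it really can become large there. The first result is local.

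\begin{theorem}\label{A}
Let $(M^4,g,f)$ be a normalized gradient steady Ricci soliton, and let $0<\delta<1$ and $0<r\le1$. If $R\le 1-\delta$ on $B(p,r)$, then
$$|Rm|^2(p)\le e^{c/\delta^{3}}\,r^{-4}R(p),$$
where $c$ is a universal constant.
\end{theorem}

\begin{theorem}\label{B}
Let $(M^4,g,f)$ be a normalized gradient steady Ricci soliton. If
\begin{equation}\label{limsup}
\limsup_{p\to\infty}R(p)<1,
\end{equation}
then there is a constant $C$ such that
$$|Rm|\le CR\quad\text{on }M.$$
More generally, if $|Rm|\le K$ on the set $\{R\ge1-\delta\}$ for some $0<\delta<1$, then $|Rm|\le CR$ on $M$ with $C$ depending only on $\delta$ and $K$.
\end{theorem}

\begin{theorem}\label{C}
Let $\Psi:(0,\infty)\to(0,\infty)$ be any nondecreasing function. There is a normalized gradient steady K\"ahler-Ricci soliton $(M^4,g,f)$, with $M$ simply connected and $f$ proper, whose Ricci curvature is unbounded both from above and from below, and which satisfies
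$$\sup_{B(p_0,r)}|Rm|\ge\Psi(r)$$
for some $p_0\in M$ and all large $r$.
\end{theorem}

\begin{remark}
Both (a) and (b) imply \eqref{limsup}. In case (a), this is because $-f$ is strictly convex and has a critical point. The hypothesis in the second part of Theorem \ref{B} is clearly also necessary for $|Rm|\le CR$, and that part contains the estimate of \cite{CMZ}.
\end{remark}

\begin{remark}
Theorem \ref{C} answers the question above in the negative, and shows that the strict inequality in \eqref{limsup} cannot be relaxed. The examples contain an infinite chain of holomorphic spheres, like the Ricci-flat manifolds of Anderson-Kronheimer-LeBrun \cite{AKL} which suggested them. In particular $b_2(M)=\infty$. Tran \cite{Tran} has recently described the simply connected steady K\"ahler-Ricci soliton surfaces with proper potential, periodic $J\nabla f$ and $b_2<\infty$, noting that all known examples have finite $b_2$. Our examples show that this finiteness is not automatic.
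\end{remark}

The proof of Theorem \ref{A} applies Chern's transgression formula to the unit vector field $\nabla f/|\nabla f|$. Using transgression to control the curvature of possibly collapsed $4$-manifolds is an idea of Cheeger and Tian \cite{CT}, which was carried over to shrinking solitons in \cite{GJ,Huang}. The solitons of Theorem \ref{C} are limits of the solitons of Conlon and Deruelle on the minimal resolutions of $\C^2/\Z_{2k}$. The main point is a barrier argument which prevents collapse as $k\to\infty$.

\section{Preliminaries}

In this section and the next, $(M^4,g,f)$ is a normalized gradient steady soliton. The letter $c$ denotes universal positive constants, which may change from line to line. We write
$$\Delta_f=\Delta-\nabla f\cdot\nabla,\qquad d\mu=e^{-f}dv,$$
so that $\Delta_f$ is symmetric with respect to $\mu$. Recall that $R\ge0$ on any complete steady soliton by B.-L. Chen \cite{Chen}. The strong maximum principle then gives $R>0$ unless $Ric\equiv0$.

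The following formulas are standard; see \cite{Ham} and \cite[Section 2]{CC}.

\begin{lemma}\label{ids}
We have $\nabla R=2Ric(\nabla f)$, hence $|\nabla R|\le2|Ric|$, and
\begin{align*}
\Delta_fR&=-2|Ric|^2, &\Delta_f|Ric|^2&\ge2|\nabla Ric|^2-4|Rm||Ric|^2,\\
\Delta_f|Rm|&\ge-c|Rm|^2, &\Delta_f|Rm|^2&\ge-c|Rm|^3.
\end{align*}
\end{lemma}

The next two facts are special to dimension four.

\begin{lemma}\label{mw}{\bf (Munteanu-Wang \cite{MW}; see \cite[Lemma 2.5]{Cao})}
Wherever $\nabla f\ne0$,
$$|Rm|\le c\Big(|Ric|+\frac{|\nabla Ric|}{|\nabla f|}\Big).$$
\end{lemma}

\begin{lemma}\label{chern}{\bf (Chern \cite{Chern})}
Let $\nu$ be a smooth unit vector field on an open subset of a Riemannian $4$-manifold. Then there is a smooth vector field $Z$ on this subset with
$$|Rm|^2-4|Ric|^2+R^2=\operatorname{div}Z,\qquad |Z|\le c\big(|Rm||\nabla\nu|+|\nabla\nu|^3\big).$$
\end{lemma}

Indeed, in a local orthonormal frame with $e_4=\nu$, Chern writes the Gauss-Bonnet form as $d\Pi$. Here $\Pi$ is a universal linear combination of the $3$-forms $\epsilon_{ijk}\Omega_{ij}\wedge\omega_{k4}$ and $\omega_{14}\wedge\omega_{24}\wedge\omega_{34}$, where $\Omega_{ij}$ are the curvature forms and $\omega_{k4}=\pm\langle\nabla\nu,e_k\rangle$. The field $Z$ is a constant multiple of the Hodge dual of $\Pi$. It depends neither on the frame nor on the orientation.

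Since $Ric+\nabla^2f=0$ and $|\nabla f|\le1$, the usual local comparison results hold for $\Delta_f$ with universal constants.

\begin{lemma}\label{comp}
Let $q\in M$ and $0<r\le1$.
\begin{itemize}
\item[(i)] $\Delta_fd(q,\cdot)\le3/d(q,\cdot)+1$ in the barrier sense, and $\mu(B(q,r))\le c(r/\rho)^4\mu(B(q,\rho))$ for $0<\rho\le r$.
\item[(ii)] If $v\ge0$ and $\Delta_fv\ge-Ar^{-2}v$ on $B(q,r)$, then
$$v(q)\le\frac{C(A)}{\mu(B(q,r))}\int_{B(q,r)}v\,d\mu.$$
\item[(iii)] The minimal heat kernel of $\Delta_f$ satisfies $\mathcal H(q,\cdot,r^2)\ge c^{-1}\mu(B(q,r))^{-1}$ on $B(q,r)$.
\end{itemize}
\end{lemma}

Part (i) is due to Wei and Wylie \cite[Theorems 1.1 and 1.2]{WW}. Part (ii) is the parabolic mean value inequality of \cite{Wu1}, applied to $e^{-At/r^2}v$. Part (iii) is the local Gaussian lower bound of \cite{Wu2}; see also \cite{JLZ}. The constants in \cite{Wu1,Wu2} depend on local bounds for $|f|$ and $|\nabla f|$. They are universal here, because we may add a constant to $f$ so that $f(q)=0$.

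Finally, Section 4 will use a gradient estimate of Bernstein type.

\begin{lemma}\label{bern}
Let $\eta$ be smooth and compactly supported, with $0\le\eta\le1$ and $|\nabla\eta|+|\Delta_f\eta|\le A$. If $\Delta_fv=\lambda v$ near $\operatorname{supp}\eta$ for a constant $\lambda$, then
$$\eta^2|\nabla v|^2\le C(A,\lambda)\max_{\operatorname{supp}\eta}v^2.$$
\end{lemma}

\begin{proof}
The Bochner formula reads $\Delta_f|\nabla v|^2=2|\nabla^2v|^2+2\lambda|\nabla v|^2$. Hence $\Delta_f(\eta^2|\nabla v|^2)\ge-C_1|\nabla v|^2$ with $C_1=C_1(A,\lambda)>0$. The function $G=\eta^2|\nabla v|^2+C_1v^2$ therefore satisfies $\Delta_fG\ge C_1(|\nabla v|^2+2\lambda v^2)$. At a maximum point of $G$ on $\operatorname{supp}\eta$, either $\eta=0$ or $|\nabla v|^2\le2|\lambda|v^2$. The estimate follows in both cases.
\end{proof}

\section{4D gradient steady solitons with scalar curvature below one}

We start with a bound on the Ricci curvature summed over all scales, which holds at every point. The evolution equation of $R$ is exploited in a similar way in \cite{BZ}. Set
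$$\mathcal E(q,r)=\frac{r^2}{\mu(B(q,r))}\int_{B(q,r)}|Ric|^2d\mu.$$

\begin{lemma}\label{dini}
For every $q\in M$,
$$\int_0^1\mathcal E(q,r)\frac{dr}r\le cR(q).$$
\end{lemma}

\begin{proof}
Let $\Omega\ni q$ be a smooth bounded domain with Dirichlet heat kernel $\mathcal H_\Omega$. Its Green's function is $\int_0^\infty\mathcal H_\Omega\,dt$. As $R\ge0$ and $\Delta_fR=-2|Ric|^2$, the maximum principle gives
$$R(q)\ge2\int_0^\infty\!\!\int_\Omega\mathcal H_\Omega(q,\cdot,t)|Ric|^2d\mu\,dt.$$
Let $\Omega$ exhaust $M$, discard the times $t>1$, substitute $t=r^2$, and apply Lemma \ref{comp}(iii).
\end{proof}

The key step is the following inequality of Caccioppoli type.

\begin{proposition}\label{cacc}
If $0<r\le1$ and $R\le1-\delta$ on $B(q,r)$, then
$$\int_{B(q,r/2)}|Rm|^2d\mu\le\frac c{\delta^3r^2}\int_{B(q,r)}|Ric|^2d\mu.$$
\end{proposition}

\begin{proof}
Take a Lipschitz function $0\le\varphi\le1$ with compact support in $B(q,r)$, equal to $1$ on $B(q,r/2)$, and with $|\nabla\varphi|\le3/r$. Put
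\begin{align*}
I&=\int|Rm|^2\varphi^4d\mu, & J&=\int|Ric|^4\varphi^4d\mu,\\
N&=\int|\nabla Ric|^2\varphi^4d\mu, & E&=r^{-2}\int_{B(q,r)}|Ric|^2d\mu.
\end{align*}
Multiply $\Delta_fR=-2|Ric|^2$ by $|Ric|^2\varphi^4$ and integrate by parts. Since $|\nabla R|\le2|Ric|$,
$$2J=\int\big\langle\nabla R,\nabla(|Ric|^2\varphi^4)\big\rangle d\mu\le c\sqrt{JN}+c\sqrt{JE}.$$
Thus $J\le c(N+E)$. Integrating the inequality for $\Delta_f|Ric|^2$ against $\varphi^4$ gives
$$2N\le4\sqrt{IJ}+c\sqrt{NE},$$
and so $N\le c(\sqrt{IJ}+E)$. These two bounds together yield
\begin{equation}\label{J}
J\le c(I+E).
\end{equation}

On $B(q,r)$ we have $|\nabla f|^2\ge\delta$. Hence $\nu=\nabla f/|\nabla f|$ is smooth there, and $|\nabla\nu|\le\delta^{-1/2}|Ric|$ by \eqref{sol}. We integrate the identity of Lemma \ref{chern} against $\varphi^4d\mu$. Using $|\nabla f|\le1\le1/r$, we get
\begin{align*}
I&\le4\int|Ric|^2\varphi^4d\mu+\int\big\langle Z,\varphi^4\nabla f-\nabla\varphi^4\big\rangle d\mu\\
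&\le4E+\frac cr\int\big(\delta^{-1/2}|Rm||Ric|+\delta^{-3/2}|Ric|^3\big)\varphi^3d\mu\\
&\le4E+c\delta^{-1/2}\sqrt{IE}+c\delta^{-3/2}\sqrt{JE}.
\end{align*}
By \eqref{J}, it follows that $I\le4E+c\delta^{-3/2}\sqrt{(I+E)E}$. Therefore $I\le c\delta^{-3}E$.
\end{proof}

Because the dimension is four, curvature concentrated at one scale contributes a definite amount to $\mathcal E$ at every larger scale. This produces the logarithm in the next lemma.

\begin{lemma}\label{log}
Let $0<2\rho<\sigma\le1$. Suppose that $R\le1-\delta$ on $B(q,\sigma)$ and $|Rm|\le4\rho^{-2}$ on $B(q,\rho)$. Then
$$\rho^4|Rm|^2(q)\,\log\frac\sigma{2\rho}\le c\delta^{-3}R(q).$$
\end{lemma}

\begin{proof}
On $B(q,\rho)$ we have $\Delta_f|Rm|^2\ge-c\rho^{-2}|Rm|^2$. Let $2\rho\le t\le\sigma$. Parts (ii) and (i) of Lemma \ref{comp}, followed by Proposition \ref{cacc}, give
\begin{align*}
\rho^4|Rm|^2(q)&\le\frac{c\rho^4}{\mu(B(q,\rho))}\int_{B(q,\rho)}|Rm|^2d\mu\\
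&\le\frac{ct^4}{\mu(B(q,t))}\int_{B(q,t/2)}|Rm|^2d\mu\le c\delta^{-3}\mathcal E(q,t).
\end{align*}
Now integrate over $[2\rho,\sigma]$ with respect to $dt/t$ and use Lemma \ref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $q$ maximize $(r-d(p,\cdot))^2|Rm|$ on $\overline{B(p,r)}$. The maximum is positive because $R>0$. Set
$$\sigma=\tfrac12(r-d(p,q)),\qquad\rho=|Rm|^{-1/2}(q).$$
Then $B(q,\sigma)\subset B(p,r)$, and $|Rm|\le4\rho^{-2}$ on $B(q,\sigma)$. Either $\sigma\le2\rho$, or Lemma \ref{log} applies and gives $\log(\sigma/2\rho)\le c\delta^{-3}$. In both cases the maximum value $4\sigma^2/\rho^2$ is at most $e^{c/\delta^3}$. Hence $|Rm|\le4e^{c/\delta^3}r^{-2}$ on $B(p,r/2)$.

We may therefore fix a universal $c_1$ so that $\rho_1=e^{-c_1/\delta^3}r$ satisfies $\rho_1\le r/4$ and $|Rm|\le4\rho_1^{-2}$ on $B(p,\rho_1)$. A second application of Lemma \ref{log}, at $p$ and with radii $\rho_1$ and $r$, gives $|Rm|^2(p)\le c\delta^{-3}\rho_1^{-4}R(p)$. This is the desired estimate.
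\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Under \eqref{limsup}, the set $\{R\ge1-\delta\}$ is compact for small $\delta$. So it is enough to prove the second statement, and we may assume $K\ge1$.

On $\{R\ge1-\delta\}$ we have $|\nabla R|\le2|Ric|\le4K$. Thus $(R-1+\delta)_+$ is $4K$-Lipschitz on $M$. If $R(p)<1-\delta$, it follows that $R\le1-\delta/2$ on $B(p,\delta/8K)$, and Theorem \ref{A} bounds $|Rm|(p)$. Consequently
$$|Rm|\le A\quad\text{on }M,\qquad A=A(\delta,K)\ge1.$$

The estimate $|Rm|\le CR$ now follows from \cite[Theorem 1.3]{CMZ}. To keep track of the constant, we include a short argument along the lines of \cite{Chan,CMZ}. On $\{R<1/2\}$, Lemmas \ref{ids} and \ref{mw} give
$$\Delta_f|Ric|^2\ge c^{-1}|Rm|^2-6A|Ric|^2.$$
So there is a universal $\lambda>0$ such that, on this set,
$$\Delta_f(|Rm|+\lambda|Ric|^2)\ge|Rm|^2-6\lambda A|Ric|^2.$$
Let $v=|Rm|+\lambda|Ric|^2-CR$ with $C=2(A+4\lambda A^2)$. Then $v\le0$ on $\{R\ge1/2\}$, and $v\le(1+4\lambda A)|Rm|$ everywhere. Since $\Delta_fR=-2|Ric|^2$,
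\begin{equation}\label{v}
\Delta_fv\ge|Rm|^2\ge(1+4\lambda A)^{-2}v^2\quad\text{on }\{v>0\}.
\end{equation}
Fix $o\in M$. As $v$ is bounded, $v-\epsilon\sqrt{1+d(o,\cdot)^2}$ attains its maximum at some point $q_\epsilon$. We have $v(q_\epsilon)\to\sup v$ as $\epsilon\to0$, and $\Delta_fv(q_\epsilon)\le c\epsilon$ by Lemma \ref{comp}(i). In view of \eqref{v}, $\sup v\le0$. Hence $|Rm|\le CR$.
\end{proof}

\section{The proof of Theorem \ref{C}}

We first describe the underlying complex surface. For $j\in\Z$ let $U_j$ be a copy of $\C^2$ with coordinates $(a_j,b_j)$ and origin $p_j$. Glue these charts by
$$a_{j+1}=a_j^2b_j,\qquad b_{j+1}=1/a_j.$$
The result $M$ is the smooth toric surface whose fan has the rays $(1,j)$, $j\in\Z$. Its dense orbit $(\C^*)^2$ has coordinates $(z,w)$ with
$$a_j=z^{j+1}w,\qquad b_j=z^{-j}w^{-1}.$$
The function $z=a_jb_j$ is holomorphic on $M$ and vanishes exactly off the dense orbit. The closure $S_j$ of $\{b_j=0\}$ is a holomorphic sphere through $p_j$ and $p_{j+1}$.

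Put $s=\log|z|^2$ and $t=\log|w|^2$. The fields $X=\p_s$ and $\p_t$ extend to real holomorphic vector fields on $M$, and
\begin{equation}\label{weights}
Xa_j=\frac{j+1}2\,a_j,\qquad Xb_j=-\frac j2\,b_j.
\end{equation}
For $k\ge1$, the open subset $M_k=U_{-k}\cup\dots\cup U_{k-1}$ is the minimal, crepant, resolution of $\C^2/\Z_{2k}$. In terms of the coordinates $\zeta$ on $\C^2$, we have $z=\zeta_1\zeta_2$ and $w=(\zeta_1/\zeta_2)^k$, and $X$ is one quarter of the Euler field. The exceptional curves are $S_{-k},\dots,S_{k-2}$. Any choice of positive areas for them is realized by a K\"ahler class on $M_k$ (see \cite{Kr}). Each $M_k$ is simply connected, and hence so is $M$.

Let $\tau=\log|\zeta|^2$ and $\hat\omega=2i\p\bar\p(2\tau^2)$, with associated metric $\hat g$. The following is \cite[Theorem A]{CD} for the cone $\C^2/\Z_{2k}$, after multiplying the metric by a constant.

\begin{proposition}\label{cd}{\bf (Conlon-Deruelle \cite{CD})}
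Every K\"ahler class on $M_k$ contains a complete K\"ahler form $\omega$ such that $X$ is a gradient field, $Ric=\frac12\mathcal L_Xg$, $\mathcal L_{JX}\omega=0$, and
$$|\hat\nabla^i\mathcal L_X^l(\omega-\hat\omega)|_{\hat g}=O(\tau^{-\epsilon-i/2-l})\quad\text{as }\tau\to\infty$$
for all $i,l\ge0$ and $0<\epsilon<1$. It is unique up to the flow of $X$.
\end{proposition}

Next we specify the K\"ahler classes. Fix numbers $\varepsilon_i\in(0,1/2]$, $i\in\Z$, to be chosen at the very end. Define an increasing sequence $(y_j)$ and a convex function $h$ by
$$y_{2i}=i|i|,\qquad y_{2i+1}=i|i|+\varepsilon_i,\qquad h(y)=\sum_{j\ge0}(y-y_j)_++\sum_{j<0}(y_j-y)_+.$$
The slope of $h$ on $[y_{j-1},y_j]$ is $j$. Let $h_k$ be the same sum restricted to $-k\le j\le k-1$. On any bounded interval $h_k=h$ for large $k$. Moreover $h(0)=0$ and
\begin{equation}\label{h}
(|y|-1)_+\le h_k\le h\le c(1+|y|)^{3/2},\qquad|h_k'|\le c(1+|y|)^{1/2}.
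\end{equation}
With $\ell_j(x,y)=x-h(y_j)-j(y-y_j)$, set
$$P=\{x\ge h(y)\}=\bigcap_{j\in\Z}\{\ell_j\ge0\},\qquad P_k=\{x\ge h_k(y)\}=\bigcap_{|j|\le k}\{\ell_j\ge0\}.$$
Note that $x\ge0$ and $|y|\le x+1$ on $P_k$.

The next lemma puts Proposition \ref{cd} into the usual toric form (cf.\ \cite{Gu}). When the chart $U_j$ is understood, we write $\alpha=\log|a_j|^2$ and $\beta=\log|b_j|^2$, so that
$$\p_\alpha=\p_s-j\p_t,\qquad\p_\beta=\p_s-(j+1)\p_t.$$

\begin{lemma}\label{toric}
For each $k\ge1$ there are a $T^2$-invariant K\"ahler metric $g_k$ on $M_k$ and functions $x,y$ with $\nabla x=\p_s$ and $\nabla y=\p_t$, which have the following properties. Here $H$ denotes the Gram matrix of $\p_s,\p_t$, that is, $H=\p(x,y)/\p(s,t)$.
\begin{itemize}
\item[(i)] $(M_k,g_k,f=-x)$ is a normalized gradient steady soliton, and
$$\det H=e^{s-x},\qquad\Delta_fx=1,\qquad\Delta_fy=0.$$
\item[(ii)] The map $\Phi=(x,y):M_k\to P_k$ is proper. It induces a diffeomorphism from the $(s,t)$-plane onto $\operatorname{int}P_k$, and $t=0$ over the point $(1,0)$. Also $\Phi(p_j)=(h(y_j),y_j)$, and $S_j\subset M_k$ has area $4\pi(y_{j+1}-y_j)$.
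\item[(iii)] On $U_j\subset M_k$ the K\"ahler form is $2i\p\bar\p\psi_j$, where $\psi_j$ is $T^2$-invariant, $\psi_j(p_j)=0$, and
$$\det(\p\bar\p\psi_j)=e^{-x},\qquad\p_\alpha\psi_j=\ell_j\circ\Phi,\qquad\p_\beta\psi_j=\ell_{j+1}\circ\Phi.$$
\item[(iv)] The sets $\{|y|\le Y,\ |z|\le Y\}$ are compact. Along any sequence with $s\to\infty$ and $y/s\to0$, we have $\det H\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\omega$ from Proposition \ref{cd}, in the class with the areas stated in (ii). If $\gamma\in T^2$, then by uniqueness $\gamma^*\omega$ is the pull-back of $\omega$ by the flow of $X$ at some time $\lambda$. Both maps fix $p_0$. Their Jacobians there are $1$ and $e^\lambda$, by \eqref{weights}. So $\lambda=0$, and $\omega$ is $T^2$-invariant.

By the $\p\bar\p$-lemma on $\C^2$ and averaging, $\omega=2i\p\bar\p\psi_j$ on $U_j$, with $\psi_j$ invariant and $\psi_j(p_j)=0$. The gradients of $\p_s\psi_j$ and $\p_t\psi_j$ are $\p_s$ and $\p_t$. Since $M_k$ is simply connected, there are global functions $x,y$ with these gradients and with $x(p_0)=y(p_0)=0$. On the dense orbit, $H$ is the Hessian of $\psi_j$ in $(s,t)$.

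As $\psi_j$ is radial and strictly subharmonic in each variable, $\p_\alpha\psi_j\ge0$ with equality exactly on $\{a_j=0\}$. Likewise $\p_\beta\psi_j\ge0$ with equality exactly on $\{b_j=0\}$. In particular $x-(j+1)y$ is constant on $S_j$, and the area form of $S_j$ is $2\,dy\wedge d\arg a_j$. Our choice of areas now gives $\Phi(p_j)=(h(y_j),y_j)$, and with it the last two identities in (iii). Thus $\Phi$ maps the dense orbit into $\operatorname{int}P_k$, and its complement into $\p P_k$.

We turn to the behavior at infinity. Let $m=(|\zeta_1|^2-|\zeta_2|^2)/|\zeta|^2=\tanh(t/2k)$. Since $\tau=s/2+\log(2\cosh(t/2k))$, the Gram matrix for $\hat g$ is
$$\hat H_{ss}=1,\qquad\hat H_{st}=\frac mk,\qquad\hat H_{tt}=\frac{m^2+\tau(1-m^2)}{k^2}.$$
Proposition \ref{cd} with $\epsilon=3/4$ gives $Xx=1+o(1)$ and $Xy=m/k+o(1)$. Because $X\tau=1/2$ and $Xm=0$, we find that, uniformly as $\tau\to\infty$,
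$$x=2\tau+o(\tau),\qquad y=\frac{2m\tau}k+o(\tau),\qquad\det H=(1+o(1))\frac{\tau(1-m^2)}{k^2}.$$
Together with $|z|^2=e^{2\tau}(1-m^2)/4$, this proves (iv) and shows that $x$ is proper. The induced map from the $(s,t)$-plane to $\operatorname{int}P_k$ is then a proper local diffeomorphism, hence a diffeomorphism.

The equation $Ric=\nabla^2x$ says that $\log\det(\p\bar\p\psi_j)+x$ is pluriharmonic on $U_j$. Being $T^2$-invariant, it is constant. As $\det H=|a_jb_j|^2\det(\p\bar\p\psi_j)$, we get $\det H=Ce^{s-x}$. After pulling everything back by a translation in $(s,t)$, we may assume that $C=1$ and that $t=0$ over $(1,0)$. This does not affect the properties already proved.

Finally, the volume density in the coordinates $(s,t,\arg z,\arg w)$ is a constant multiple of $\det H$. Therefore
$$\Delta x=\p_s\log\det H=1-|\nabla x|^2,\qquad\Delta y=\p_t\log\det H=-\langle\nabla x,\nabla y\rangle.$$
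Since $R=\Delta x$, and in particular $R(p_0)=1$, this gives (i).
\end{proof}

We suppress the dependence of $x,y,H,\Phi,\psi_j$ on $k$. In the next two lemmas, {\it all constants are independent of $k$ and of the numbers $\varepsilon_i$}. The first is the estimate which prevents collapse.

\begin{lemma}\label{key}
For every $Y\ge1$ there is a constant $C(Y)$ such that
$$x-h_k(y)\le C(Y)\,|z|\quad\text{on }\{|y|\le Y,\ |z|\le1\}\subset M_k.$$
\end{lemma}

\begin{proof}
{\bf Step 1.} We reduce the soliton equation to an equation of Toda type, in the spirit of LeBrun's ansatz \cite{LeB}. Let $\rho=|z|^2=e^s$. Along each half-line $\{y=\text{const}\}$ in $P_k$ we have $\p s/\p x=H_{tt}/\det H>0$. By Lemma \ref{toric}(ii) and (iv), $\rho$ increases from $0$ to $\infty$ along it. Hence we may regard
$$V=e^x$$
as a function of $(\rho,y)\in[0,\infty)\times\mathbb R$. It is smooth for $\rho>0$ and increasing in $\rho$. By (iv) it is continuous up to the boundary, where $V(0,y)=e^{h_k(y)}$.

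The form $x\,ds+y\,dt$ is closed, and so is $x\,ds-t\,dy$. In the coordinates $(s,y)$ we thus have
$$x_y=-t_s,\qquad t_y=\frac1{H_{tt}}=\frac{x_s}{\det H}=e^{x-s}x_s=V_\rho.$$
Eliminating $t$ gives
\begin{equation}\label{toda}
\rho V_{\rho\rho}+(\log V)_{yy}=0.
\end{equation}
Suppose that $W$ is a smooth positive function on an open subset of $\{\rho>0\}$ with
\begin{equation}\label{super}
W_{\rho\rho}<0,\qquad\rho W_{\rho\rho}+(\log W)_{yy}\le0.
\end{equation}
Then $V/W$ has no local maximum with value $\kappa>1$. Indeed, at such a point $V_{\rho\rho}\le\kappa W_{\rho\rho}$ and $(\log V)_{yy}\le(\log W)_{yy}$. Then \eqref{toda} and \eqref{super} would give $0\le(\kappa-1)\rho W_{\rho\rho}<0$.

\medskip
{\bf Step 2.} We propagate the information at infinity inward. For $n\ge1$ put $Y_n=n!$ and
$$\rho_n=\exp(Y_n^{7/4}),\qquad A_n=\max_{|y|\le Y_n}\frac{V(\rho_n,y)}{\rho_n},\qquad B_n=\max_{|y|\le Y_{n+1}}e^{h(y)}.$$
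Since $V/\rho=1/\det H$, Lemma \ref{toric}(iv) shows that $A_n\to0$ as $n\to\infty$, for each fixed $k$.

Let $\lambda=\pi/(2Y_{n+1})$. On the rectangle $0<\rho<\rho_{n+1}$, $|y|<Y_{n+1}$, consider
$$W=\frac{B_n+\rho\big(A_{n+1}+2\lambda^2\log(\rho_{n+1}/\rho)\big)}{\cos^2\lambda y}.$$
Here $\rho W_{\rho\rho}=-2\lambda^2/\cos^2\lambda y=-(\log W)_{yy}$, so \eqref{super} holds. We have $W\ge V$ on the sides $\rho=0$ and $\rho=\rho_{n+1}$, while $W\to\infty$ uniformly at the other two sides. By Step 1, $V\le W$. Evaluating at $\rho=\rho_n$, $|y|\le Y_n$, we obtain
$$A_n\le\sec^2\Big(\frac\pi{2(n+1)}\Big)\Big(A_{n+1}+\frac{B_n}{\rho_n}+\frac{\pi^2}2Y_{n+1}^{-1/4}\Big).$$
The product of the factors $\sec^2\frac{\pi}{2(n+1)}$ converges, and so does $\sum Y_{n+1}^{-1/4}$. By \eqref{h},
$$B_n/\rho_n\le\exp\big(c(n+1)^{3/2}Y_n^{3/2}-Y_n^{7/4}\big),$$
which is summable as well. Iterating the inequality and using $A_n\to0$, we conclude that $A_n\le c$ for all $n$ and $k$. Since $V$ increases with $\rho$,
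\begin{equation}\label{Vbound}
V\le c\rho_n\quad\text{for }\rho\le1,\ |y|\le Y_n.
\end{equation}

\medskip
{\bf Step 3.} Let $|y_*|\le Y$. On the rectangle $0<\rho<1$, $|y-y_*|<1$, consider
$$W=e^{h_k(y_*)}+\Lambda\sqrt{(y-y_*)^2+4\rho}.$$
We have $W\ge1$ and $W_{yy}=-\rho W_{\rho\rho}>0$. Hence $(\log W)_{yy}\le W_{yy}$, and \eqref{super} holds. By \eqref{h} and \eqref{Vbound}, we can choose $\Lambda=\Lambda(Y)$ so that $W\ge V$ on the boundary of the rectangle. Then $V\le W$ inside. At $y=y_*$ this gives
$$x-h_k(y_*)\le e^x-e^{h_k(y_*)}\le2\Lambda\sqrt\rho.\qedhere$$
\end{proof}

Let $u$ be the symplectic potential, defined on $\operatorname{int}P_k$ by
$$du=s\,dx+t\,dy,\qquad u(1,0)=0.$$
It is convex, with $D^2u=H^{-1}$. The map $\Phi$ identifies the slice $\{z>0,\ w>0\}$ isometrically with $(\operatorname{int}P_k,D^2u)$.

\begin{lemma}\label{bounds}
For every $L\ge1$ there is a constant $C(L)$ such that, on $\{x\le L\}$,
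$$|\nabla y|\le C(L),\qquad|u|\le C(L),\qquad d_{g_k}(p_0,\cdot)\le C(L).$$
\end{lemma}

\begin{proof}
Recall that $x$ is proper, $|\nabla x|\le1$, $\Delta_fx=1$ and $|y|\le x+1$. The first bound is therefore Lemma \ref{bern} with $v=y$ and with $\eta$ a cut-off function of $x$. It follows that $H$ is bounded on $\{x\le L\}$, so $s=x+\log\det H$ is bounded from above there. Write $d=x-h_k(y)$, so that $0\le d\le L$ on this set. Using Lemma \ref{key} at the points where $s\le0$, we get
\begin{equation}\label{s}
2\log d-C(L)\le s\le C(L)\quad\text{on }\operatorname{int}P_k\cap\{x\le L\}.
\end{equation}

By \eqref{h}, there is $L'=L'(L)\ge L$ with $L'\ge h(y)+1$ for $|y|\le L+1$. Given $(x_*,y_*)\in\operatorname{int}P_k$ with $x_*\le L$, consider the polygonal path
$$(1,0)\to(L',0)\to(L',y_*)\to(x_*,y_*),$$
and apply the preceding bounds with $L'$ in place of $L$.

On the first two segments $d\ge1$. By \eqref{s}, $\det H=e^{s-x}$ is bounded from below there, so $D^2u=H^{-1}$ is bounded. Also $du(1,0)$ is bounded, by \eqref{s} and because $t=0$ at that point. Hence $u$ is bounded on these two segments, and they have bounded length.

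On the third segment $|u_x|=|s|\le C+2|\log d|$, which is integrable in $x$. This bounds $u(x_*,y_*)$. The length of this segment is
$$\int\sqrt{s_x}\,dx\le\int\big(d^{-1/2}+d^{1/2}s_x\big)dx=\big[d^{1/2}s\big]+\int d^{-1/2}\Big(1-\frac s2\Big)dx\le C.$$
Thus the part of the slice in $\{x\le L\}$ has bounded diameter in $(M_k,g_k)$, for each $L$. The closure of the slice contains $p_0$ and meets every $T^2$-orbit. Since $T^2$ acts by isometries fixing $p_0$, the distance bound follows.
\end{proof}

From now on, constants may depend on the numbers $\varepsilon_i$, but not on $k$. Fix a Riemannian metric $\bar g$ on $M$.

\begin{lemma}\label{equiv}
The following hold for all sufficiently large $k$.
\begin{itemize}
\item[(i)] Given $L$, the set $\{x\le L\}\subset M_k$ lies in a compact subset of $M$ independent of $k$, and $C^{-1}\bar g\le g_k\le C\bar g$ on $\{x\le L\}$.
\item[(ii)] On a given compact subset of $M$, we have $x\le C$.
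\end{itemize}
\end{lemma}

\begin{proof}
(i) In any bounded region of the plane, $P_k$ coincides with $P$ for large $k$. The relatively open sets
$$P^j=P\cap\{\ell_i>0\text{ for all }i\ne j,j+1\}$$
cover $P$. So $P\cap\{x\le L\}$ is a finite union of compact sets $Q$, each contained in some $P^j$. It suffices to treat $\Phi^{-1}(Q)$ for such a $Q$. The complement of $U_j$ in $M_k$ is a union of toric divisors, on each of which some $\ell_i\circ\Phi$ with $i\ne j,j+1$ vanishes. Hence $\Phi^{-1}(Q)\subset U_j$.

In the affine coordinates $(\ell_j,\ell_{j+1})$ we have
\begin{equation}\label{du}
du=\alpha\,d\ell_j+\beta\,d\ell_{j+1}.
\end{equation}
There is $\sigma>0$ such that every point of $\operatorname{int}P$ near $Q$ stays in $\operatorname{int}P$ when one of these two coordinates is increased by $\sigma$. By the convexity of $u$ and Lemma \ref{bounds}, $\alpha,\beta\le C/\sigma$ at such points. Thus $|a_j|+|b_j|\le C$ on the preimage of a fixed neighborhood of $Q$ in $P^j$.

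Choose a fixed cut-off function $\eta_0$ on $P$, supported in this neighborhood and equal to $1$ on $Q$. By Lemmas \ref{toric}(i) and \ref{bounds}, $\eta=\eta_0\circ\Phi$ satisfies $|\nabla\eta|+|\Delta_f\eta|\le C$. Holomorphic functions are harmonic, so \eqref{weights} gives
$$\Delta_fa_j=\frac{j+1}2\,a_j,\qquad\Delta_fb_j=-\frac j2\,b_j.$$
Lemma \ref{bern}, applied to the real and imaginary parts, yields $|\nabla a_j|+|\nabla b_j|\le C$ on $\Phi^{-1}(Q)$. In other words, the two eigenvalues of $\p\bar\p\psi_j$ are at least $1/C$ there. Their product is $e^{-x}\le1$, so they are also at most $C$. This proves (i).

\medskip
(ii) Since $H_{ss}=|\nabla x|^2\le1$, we have $D^2u=H^{-1}\ge dx\otimes dx$. That is, $u-x^2/2$ is convex. Its value and differential at $(1,0)$ are bounded, and $|y|\le x+1$. Therefore
$$u\ge\tfrac12x^2-C(1+x)\quad\text{on }\operatorname{int}P_k.$$
Now fix $j$ and $A>0$, and take a point of the dense orbit with $\alpha,\beta\le A$. The graph of $u$ lies above its tangent plane at the corresponding point of $\operatorname{int}P_k$. Evaluate this inequality at points tending to the vertex $\ell_j=\ell_{j+1}=0$, near which $u\le C$ by Lemma \ref{bounds}. By \eqref{du} we get, at the given point,
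$$u\le C+\alpha\ell_j+\beta\ell_{j+1}\le C+A(\ell_j+\ell_{j+1})\le C(1+x).$$
The two inequalities for $u$ imply $x\le C$. By continuity, $x$ is uniformly bounded on every polydisc in $U_j$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{equiv}, on each polydisc in $U_j$ we have $C^{-1}\le\p\bar\p\psi_j\le C$ for large $k$. Integrating $\p_\alpha^2\psi_j\le Ce^\alpha$ and $\p_\beta^2\psi_j\le Ce^\beta$ shows that $0\le\psi_j\le C$ there. Moreover
$$\det(\p\bar\p\psi_j)=e^{-x},\qquad x=h(y_j)+X\psi_j,$$
and $x$ is uniformly bounded and uniformly Lipschitz on the polydisc, because $|\nabla x|\le1$.

A solution of the complex Monge-Amp\`ere equation with positive H\"older right-hand side satisfies an interior $C^{2,\gamma}$ estimate once it and its Laplacian are bounded \cite{Wang}. Schauder theory then gives uniform local bounds for all derivatives of $\psi_j$. After passing to a subsequence, $(g_k,x)$ converges smoothly on compact sets to a $T^2$-invariant K\"ahler metric $g$ and a function $x\ge0$ on $M$, with
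$$\nabla x=X,\qquad Ric=\nabla^2x,\qquad R+|\nabla x|^2=1,\qquad|\nabla x|\le1.$$
By Lemma \ref{equiv}(i), the limit function $x$ is proper. Since it is also $1$-Lipschitz, $g$ is complete.

The field $X$ vanishes at $p_j$, so $Ric=\nabla X$ equals the linearization of $X$ there. By \eqref{weights}, the eigenvalues of $Ric$ at $p_j$ are
$$\frac{j+1}2,\quad\frac{j+1}2,\quad-\frac j2,\quad-\frac j2.$$
Thus $(M,g,f=-x)$ is a normalized gradient steady K\"ahler-Ricci soliton with proper potential, and its Ricci curvature is unbounded from above and from below.

It remains to choose the numbers $\varepsilon_i$. For $i\ge1$ and large $k$, we have $x\le h(i^2+1/2)\le c\,i^3$ on $S_{2i}\subset M_k$. The constants of Lemma \ref{bounds} do not depend on the numbers $\varepsilon_i$, and its distance bound passes to the complete limit $g$. So there are radii $r_1<r_2<\cdots\to\infty$, {\it independent of the choice of all the $\varepsilon_i$}, such that $S_{2i}\subset B_g(p_0,r_i)$.

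The sphere $S_{2i}$ has area $4\pi\varepsilon_i$. It is totally geodesic, being a component of the fixed point set of a circle in $T^2$. By the Gauss-Bonnet theorem, it contains a point where $|Rm|\ge1/\varepsilon_i$. Take
$$\varepsilon_i=\min\{1/2,\ 1/\Psi(r_{i+1})\}\quad(i\ge1),\qquad\varepsilon_i=1/2\quad(i\le0).$$
Then, whenever $r_i\le r\le r_{i+1}$,
$$\sup_{B(p_0,r)}|Rm|\ge\Psi(r_{i+1})\ge\Psi(r).\qedhere$$
\end{proof}

\end{document}
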